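\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmks}[equation]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cl}{\overline}

\title[Essential dimension in families]{A short proof of the specialization theorem for essential dimension}
\author{Claude}
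\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a linear algebraic group. A theorem of Reichstein and Scavia says that, in a flat family of generically free primitive $G$-varieties in good characteristic, the geometric fibers of essential dimension at most $n$ are parametrized by a countable union of closed subsets. We give a short proof based on Hensel's lemma, Abhyankar's lemma and the Smith normal form. One case of the original statement, that of weakly tame finite groups, is false for reducible fibers. We give a counterexample and prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a generically free variety for a linear algebraic group $G$, and assume that $X$ is primitive, meaning that its components form a single $G$-orbit. The essential dimension $\ed(X)$ counts the parameters needed to define the $G$-torsor attached to $X$; see Section~\ref{sect.prelim}. One way to bound it from below is to degenerate $X$ to a variety whose essential dimension is known. O.~Gabber \cite[Appendice]{CT02} developed this method for the non-vanishing of cohomology classes, and Z.~Reichstein and F.~Scavia \cite{RS21, RS22} extended it to essential dimension. This paper gives a shorter proof of their theorem on families \cite[Theorem 1.2]{RS21}, in the following form.

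\begin{thm}\label{thm.main}
Let $G$ be a linear algebraic group over a field $k$, and let $B$ be a noetherian $k$-scheme with trivial $G$-action. Let $\mc X\to B$ be an equivariant, flat, separated morphism of finite type whose geometric fibers are generically free primitive $G$-varieties. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Char k=0$.
\item $\Char k=p>0$, the group $G^\circ$ is smooth and reductive, and $G(\cl k)$ has a finite subgroup $S$ of order prime to $p$ such that $H^1(K,S)\to H^1(K,G)$ is onto for all fields $K\supset\cl k$.
\item $\Char k=p>0$, the group $G$ is finite and constant, and in each geometric fiber the stabilizer of an irreducible component is weakly tame, that is, has no non-trivial normal $p$-subgroup.
\end{enumerate}
Then the essential dimension of a geometric fiber depends only on the underlying point $b\in B$. Denote it by $\delta(b)$.
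\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $n\geqslant0$, the set $\{b\in B : \delta(b)\leqslant n\}$ is a countable union of closed subsets of $B$.
\item Suppose that $k$ is algebraically closed of infinite transcendence degree over its prime field, and that $B$ is an irreducible $k$-variety. Then the $k$-points at which $\delta$ takes its maximal value on $B$ are Zariski dense.
\end{enumerate}
\end{thm}

The statement differs from the one in \cite{RS21} in two places. In both, a change is necessary.

\begin{rmks}\label{rmks}
\begin{enumerate}
\item Cases (a) and (b) are those of \cite{RS21}. The third case there asks only that $G$ itself be weakly tame. This implies (c) when the geometric fibers are irreducible. For reducible fibers it is not enough: both conclusions fail in Example~\ref{ex.counter}.
\item The hypothesis on $B$ in part (2) is implicit in \cite{RS21}. Without it, $B$ could have no $k$-points, or $\delta$ could reach its maximum on only one of several components.
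\end{enumerate}
\end{rmks}

The substance of Theorem~\ref{thm.main} is that $\delta$ cannot increase under specialization. In \cite{RS21} this is reduced to a statement about torsors by constructing a quotient of the family as an algebraic space. That statement is the main theorem of \cite{RS22}. Its proof uses the Grothendieck--Serre property for reductive group schemes over a complete discrete valuation ring, together with a description of torsors over fields of Puiseux type.

Our proof uses none of these results. By Hensel's lemma, we lift the generic torsor of the special fiber to a torsor over a power series ring, mapping to the family. A compression of the generic fiber gives a small field of definition for the lift. By Abhyankar's lemma, the descended torsor has good reduction once a root of the uniformizer is adjoined. It remains to see that generically isomorphic torsors have isomorphic reductions, and this is a short matrix computation (Lemma~\ref{lem.reduction}). Apart from textbook material, we quote only the facts (F1)--(F3) of Section~\ref{sect.prelim}.

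Several ideas are borrowed. Reducing to a finite subgroup, restricting the valuation to a field of definition, adjoining roots of the uniformizer and deforming torsors over power series fields all occur in \cite{RS22}. The use of weak tameness goes back to \cite{BRV18}, and finite groups in characteristic $0$ were treated in \cite[Remark 6.3]{FS21}. The countability argument is a variant of Gabber's; see also \cite{RS25}. The statement of Lemma~\ref{lem.reduction} is known; compare \cite{Nis84}, \cite{Flo06} and \cite[Section 3]{RS22}. Our proof of it is related to the work on Cartan decompositions in \cite{AHH19}, and to the conjugacy theorem for limits along cocharacters in \cite[Theorem 3.3]{BMRT13}.

We also give a short derivation of the main application, \cite[Theorem 1.1]{RS21}.

\begin{thm}\label{thm.free}
Let $k$ be algebraically closed of infinite transcendence degree over its prime field, and let $X$ be a generically free primitive $G$-variety over $k$. Assume that \textup{(a)}, \textup{(b)} or \textup{(c)} holds for $X\to\Spec k$. Then there is a $G$-torsor $Y$ over a smooth irreducible projective variety with $\dim Y=\dim X$ and $\ed(Y)=\ed(X)$.
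\end{thm}

This includes every irreducible $X$ when $G$ is finite and weakly tame. The result is also asserted in \cite{RS21} when $G$ is weakly tame but the stabilizer of a component of $X$ is not. The argument given there relies on the specialization statement refuted by Example~\ref{ex.counter}. We do not prove that case, and we do not know whether it is true.

\section{Notation and preliminaries}\label{sect.prelim}

\subsection*{Group actions and essential dimension}
Varieties are reduced, separated and of finite type over a field. All our algebraic groups are smooth; this follows from each of (a), (b), (c).

Let $X$ be a $G$-variety over an algebraically closed field $F$. It is \emph{primitive} if it is non-empty and $G(F)$ acts transitively on its irreducible components. It is \emph{generically free} if the scheme-theoretic stabilizers are trivial on a dense open subset. When both conditions hold, a dense invariant open subset of $X$ is a $G$-torsor over an irreducible variety \cite[Theorem 4.7]{BF03}. Its generic fiber is a $G$-torsor $\tau_X$ over the field $F(X)^G$.

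The \emph{essential dimension} $\ed(X)$ is the least transcendence degree over $F$ of an intermediate field to which $\tau_X$ descends. It is also the minimum of $\dim Y-\dim G$ over dominant equivariant rational maps from $X$ to generically free $G$-varieties $Y$; see \cite[Lemma 3.9]{Mer13}. By spreading out, $\ed(X)\leqslant n$ if and only if there is an equivariant morphism
\begin{equation}\label{e.compress}
U\longrightarrow T,
\end{equation}
where $U\subset X$ is a dense invariant open subset and $T$ is a $G$-torsor over an $F$-scheme of finite type and dimension $\leqslant n$.

The next two lemmas are well known.

\begin{lemma}\label{lem.rigid}
If $F\subset F'$ are algebraically closed, then $\ed(X)=\ed(X_{F'})$.
\end{lemma}

\begin{proof}
A morphism \eqref{e.compress} for $X$ gives one for $X_{F'}$ by base change. Conversely, a morphism \eqref{e.compress} for $X_{F'}$ is defined over a finitely generated $F$-subalgebra $C\subset F'$. Its fiber at a general $F$-point of $\Spec C$ is a morphism \eqref{e.compress} for $X$ with the same $n$.
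\end{proof}

\begin{lemma}\label{lem.component}
Let $G$ be a finite constant group and $\tau$ a $G$-torsor over a field $K$. Let $\Spec K'$ be a component of $\tau$, with stabilizer $H$. If $\tau$ descends to a subfield $L_0$, then the $H$-torsor $\Spec K'$ descends to a finite extension $L$ of $L_0$ inside $K$.
\end{lemma}

\begin{proof}
Let $\Spec L'$ be the component of the descended torsor lying under $\Spec K'$. The subfield $L'\subset K'$ is $H$-stable and $L'K=K'$, so $H$ acts faithfully on $L'$. Take $L=(L')^H$.
\end{proof}

\subsection*{Quoted results}
\begin{enumerate}[label=(F\arabic*)]
\item Embed $G$ in $\GL_r$ and let $Z=\GL_r/G$, a smooth variety. For a local $k$-algebra $A$, isomorphism classes of $G$-torsors over $A$ correspond functorially to $\GL_r(A)$-orbits in $Z(A)$. If $G^\circ$ is reductive, then $Z$ is affine \cite{Ric77}. It then embeds equivariantly as a closed subvariety in a finite-dimensional representation $W$ of $\GL_r$.

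\item In characteristic $0$, every $G$ has a finite subgroup $S\subset G(\cl k)$ such that $H^1(K,S)\to H^1(K,G)$ is onto for all fields $K\supset\cl k$ \cite[Theorem 1.1(a)]{CGR06}. In other words, the condition on $S$ in (b) is automatic in case (a).

\item Let $O$ be a discrete valuation ring with uniformizer $t$, fraction field $L$ and residue characteristic $p\geqslant 0$. Let $L'/L$ be a finite Galois extension, with decomposition group $D$ and inertia group $I$ at some prime. If $p>0$, then $I$ has a unique Sylow $p$-subgroup, and it is normal in $D$. If $e=|I|$ is invertible in $O$, then $L'(t^{1/e})/L(t^{1/e})$ is unramified over $O[t^{1/e}]$ (Abhyankar's lemma). See \cite[Tags 09EE and 0BRM]{SP}.
\end{enumerate}

\section{Generically isomorphic torsors}

\begin{lemma}\label{lem.reduction}
Assume that $G^\circ$ is reductive or that $\Char k=0$. Let $A$ be a discrete valuation ring containing $k$, with fraction field $K$ and residue field $\kappa$. If $P$ and $P'$ are $G$-torsors over $A$ and $P_K\simeq P'_K$, then $P_\kappa\simeq P'_\kappa$.
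\end{lemma}

\begin{proof}
Suppose first that $G^\circ$ is reductive, and let $Z\subset W$ be as in (F1). Represent $P$ and $P'$ by points $z,z'\in Z(A)$. Then $z'=gz$ for some $g\in\GL_r(K)$. We may move $z$ and $z'$ independently by $\GL_r(A)$. By the Smith normal form, we may therefore assume that $g=\lambda(t)$, where $t$ is a uniformizer and $\lambda$ is a diagonal cocharacter.

Let $W=\bigoplus W_i$ be the weight decomposition for $\lambda$. The components of $z$ and $z'$ are integral and satisfy $z_i'=t^iz_i$. So their reductions have the form
\[
\cl z=w+(\text{terms of weight}>0),\qquad \cl z{}'=w+(\text{terms of weight}<0),
\]
with the same $w\in W_0\otimes\kappa$. We will show that $\cl z$ is in the $\GL_r(\kappa)$-orbit of $w$. The same then holds for $\cl z{}'$, using $\lambda^{-1}$, and so $P_\kappa\simeq P'_\kappa$.

The polynomial curve $s\mapsto\lambda(s)\cl z$ lies in $Z$, because $Z$ is closed. Setting $s=0$ gives $w\in Z(\kappa)$. Suppose that some $y\in\GL_r(\kappa)\cl z$ satisfies
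\begin{equation}\label{e.approx}
\lambda(s)y\equiv w+s^my_m \pmod{s^{m+1}},
\end{equation}
where $m\geqslant1$ and $y_m$ is the component of $y$ of weight $m$. This holds for $y=\cl z$ and $m=1$. Substituting \eqref{e.approx} into the equations of $Z$ shows that $y_m$ is tangent to $Z$ at $w$. Since $G$ is smooth, the orbit map of $w$ is a smooth morphism onto $Z_\kappa$. Hence $y_m=\xi\cdot w$ for some $\xi$ in the Lie algebra $\mathfrak{gl}_r(\kappa)$. As $\lambda$ fixes $w$, we may replace $\xi$ by its component of weight $m$.

Now $\xi$ is nilpotent, so $u=1-\xi$ lies in $\GL_r(\kappa)$. The group element $\lambda(s)u\lambda(s)^{-1}=1-s^m\xi$ acts on a vector $v$ as $v-s^m\,\xi\cdot v$ modulo $s^{m+1}$. Therefore
\[
\lambda(s)uy\equiv w+s^m(y_m-\xi\cdot w)=w\pmod{s^{m+1}}.
\]
Thus $uy$ satisfies \eqref{e.approx} with $m+1$ in place of $m$. Once $m$ exceeds all the weights of $W$, \eqref{e.approx} says that $y=w$.

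Finally, let $\Char k=0$ and let $N$ be the unipotent radical of $G$. The case just proved gives an isomorphism of $G/N$-torsors $P_\kappa/N\simeq P'_\kappa/N$. Its lifts to isomorphisms $P_\kappa\simeq P'_\kappa$ form a torsor under a $\kappa$-form of $N$. In characteristic $0$ such a torsor has a rational point \cite[III.2.1, Proposition 6]{Ser97}.
\end{proof}

\section{Specialization Property}

\begin{prop}\label{prop.special}
Let $R$ be a discrete valuation ring containing $k$. Let $X$ be a flat $R$-scheme of finite type with a $G$-action, whose geometric generic fiber $X_{\cl\eta}$ and geometric special fiber $X_{\cl s}$ are generically free primitive $G$-varieties. Assume \textup{(a)} or \textup{(b)}, or that \textup{(c)} holds for $X_{\cl s}$. Then $\ed(X_{\cl s})\leqslant\ed(X_{\cl\eta})$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.rigid}, we may replace $R$ by any discrete valuation ring dominating it. By Cohen's structure theorem we may thus assume that $R=F[[t]]$ as a ring, with $F$ algebraically closed. (We do not need the coefficient field $F$ to contain $k$.) Let $l$ be the fraction field of $R$. Passing to a finite extension of $l$ gives a ring of the same form.

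Put $n=\ed(X_{\cl\eta})$. In cases (a) and (b), let $S$ be the subgroup given by (F2) or by hypothesis. In case (c), let $S=G$. Over $\cl l$, the torsor in \eqref{e.compress} can be chosen to be induced from $S$. After a finite extension of $l$, we therefore have an equivariant $l$-morphism
\begin{equation}\label{e.S}
U\longrightarrow G\times^S T,
\end{equation}
where $U\subset X_l$ is a dense invariant open subset and $T\to M$ is an $S$-torsor with $\dim M\leqslant n$. The points of $S$ are algebraic over $k$, so they lie in $G(R)$.

Let $\tau$ be the generic torsor of the special fiber $X_F$, and put
\[
\kappa=F(X_F)^G,\qquad A=\kappa[[t]],\qquad K=\kappa((t)).
\]
We must descend $\tau$ to a subfield of $\kappa$ of transcendence degree $\leqslant n$ over $F$.

\begin{claim}\label{claim.lift}
The natural map $\tau\to X_F$ lifts to an equivariant $R$-morphism $\varphi\colon P\to X$, where $P$ is a $G$-torsor over $A$ with $P_\kappa=\tau$.
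\end{claim}

The variety $X_F$ is generically smooth and $X$ is $R$-flat, so $\tau$ maps into the smooth locus of $X\to\Spec R$. The claim is now a form of Hensel's lemma; here are the details.

Since the variety $Z$ of (F1) is smooth, $\tau$ lifts to a torsor $P$ over $A$. Let $\kappa'/\kappa$ be a finite Galois extension splitting $\tau$, with group $\Gamma$. Then $P$ splits over $A'=\kappa'[[t]]$, so it is given by a cocycle $c\colon\Gamma\to G(A')$. Equivariant $R$-morphisms $P_{A/t^j}\to X$ correspond to points of $X(A'/t^j)$ fixed by the twisted action $x\mapsto c_\gamma\cdot\gamma(x)$. We are given such a point for $j=1$. By smoothness, the lifts of a fixed point from $A'/t^j$ to $A'/t^{j+1}$ form a non-empty affine space over $\kappa'$, on which $\Gamma$ acts semilinearly. By the additive form of Hilbert's Theorem 90, one of these lifts is fixed. In the limit we obtain a fixed point of $X(A')$, that is, the morphism $\varphi$.

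\begin{claim}\label{claim.descend}
There is a field $l\subset L\subset K$ with $\trdeg_lL\leqslant n$, and an $S$-torsor $\sigma$ over $L$, such that $P_K\simeq G\times^S\sigma_K$.
\end{claim}

Let $x$ be a generic point of $X_F$. As $X_F$ is reduced and $X$ is $R$-flat, the maximal ideal of $\mc O_{X,x}$ is generated by the non-zero-divisor $t$. So $\mc O_{X,x}$ is a discrete valuation ring. The only point of $X_l$ specializing to $x$ is therefore a generic point of $X_l$, and it lies in $U$.

Now $x$ is the image of a point of $P_\kappa$, which by flatness is a specialization of a point of $P_K$. Hence $\varphi^{-1}(U)$ is a non-empty invariant open subset of the torsor $P_K$, so it equals $P_K$. Composing $\varphi$ with \eqref{e.S} shows that $P_K$ is the pullback of $G\times^ST$ along a $K$-point of $M$. Take $L$ to be the residue field of the image of this point, and $\sigma$ the fiber of $T$ over it. This proves Claim~\ref{claim.descend}.

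\smallskip
The ring $O=L\cap A$ is a discrete valuation ring with uniformizer $t$. Let $\kappa_0\subset\kappa$ be its residue field.

\begin{claim}\label{claim.tame}
We may assume that the inertia groups of $\sigma$ over $O$ have order $e$ invertible in $k$.
\end{claim}

In cases (a) and (b), $|S|$ is invertible in $k$. In case (c), $P$ is finite \'etale over the complete ring $A$, so its components correspond to those of $\tau$. Hence a component $\Spec K'$ of $P_K$ is unramified over $A$, and its stabilizer $H$ is the stabilizer of a component of $X_F$. By Lemma~\ref{lem.component}, after a finite extension of $L$ inside $K$ we may take $S=H$ and $\sigma=\Spec L'$ with $L'\subset K'$. Since $H$ preserves the valuation of $K'$, it is the decomposition group of $L'/L$. By (F3), the Sylow $p$-subgroup of the inertia group is normal in $H$. It is trivial because $H$ is weakly tame. This proves Claim~\ref{claim.tame}.

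\smallskip
We can now finish the proof. The discrete valuation rings $O[t^{1/e}]\subset A[t^{1/e}]$ have residue fields $\kappa_0\subset\kappa$. By Abhyankar's lemma (F3), $\sigma$ becomes unramified over $L(t^{1/e})$, so it extends to an $S$-torsor over $O[t^{1/e}]$. Let $P'$ be the induced $G$-torsor. The pullbacks of $P$ and $P'$ to $A[t^{1/e}]$ are generically isomorphic, and Lemma~\ref{lem.reduction} gives $\tau\simeq P'_\kappa$. Thus $\tau$ descends to $\kappa_0$.

An algebraic relation over $l$ among elements of $O$ can be scaled so that it reduces to a non-trivial relation over $F$. Therefore
\[
\ed(X_F)\leqslant\trdeg_F\kappa_0\leqslant\trdeg_lL\leqslant n.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}

Any two geometric points over $b\in B$ are dominated by a third, so $\delta(b)$ is well defined by Lemma~\ref{lem.rigid}. The next lemma does not use (a), (b) or (c).

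\begin{lemma}\label{lem.count}
\textup{(i)} There is a countable set $\Sigma\subset B$ such that every $b\in B$ is a specialization of some $b^*\in\Sigma$ with $\delta(b^*)=\delta(b)$.

\textup{(ii)} Let $k$ and $B$ be as in Theorem~\textup{\ref{thm.main}(2)}, and let $\eta$ be the generic point of $B$. Then the points $b\in B(k)$ with $\delta(b)=\delta(\eta)$ are dense.
\end{lemma}

\begin{proof}
Since $B$ has a finite affine open cover, we may assume that $B=\Spec C$. The group $G_C$, the scheme $\mc X$ and the action are defined over a finitely generated subring $C_0\subset C$ \cite[IV, 8.8.2]{EGA}. Let $\pi\colon B\to\Spec C_0$ be the induced map. If $\pi(b_1)=\pi(b_2)$, embed $k(b_1)$ and $k(b_2)$ in one algebraically closed field, compatibly over the residue field of $\pi(b_1)$. The two resulting group actions are isomorphic. So $\delta$ is constant on the fibers of $\pi$.

(i) The set $\Spec C_0$ is countable. Each fiber of $\pi$ is a noetherian scheme, so it has finitely many generic points. Let $\Sigma$ consist of all these points.

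(ii) Choose a finitely generated subfield $k_0\subset k$ and a finitely generated $k_0$-algebra $C_1$ with $C_0\subset C_1\subset C$ and $C=C_1\otimes_{k_0}k$. By the assumptions on $k$, the fraction field of $C_1$ embeds in $k$ over $k_0$. This gives a $k$-algebra map $C\to k$ that is injective on $C_0$, hence a $k$-point $b$ with $\pi(b)=\pi(\eta)$. The same argument applies to every non-empty affine open subset of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $b'\neq b$ be a specialization of $b$. By \cite[II, 7.1.9]{EGA}, there is a morphism from the spectrum of a discrete valuation ring to $B$ taking the generic point to $b$ and the closed point to $b'$. Proposition~\ref{prop.special} gives $\delta(b')\leqslant\delta(b)$. By Lemma~\ref{lem.count}(i), the set $\{\delta\leqslant n\}$ is then the union of the closures of the points $b^*\in\Sigma$ with $\delta(b^*)\leqslant n$. This proves (1). In (2), the maximal value of $\delta$ is $\delta(\eta)$, and Lemma~\ref{lem.count}(ii) applies.
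\end{proof}

\section{A counterexample}

Reichstein and Scavia showed in \cite{RS22} that specialization fails for $p$-groups in characteristic $p$. The point of the following example is that such a failure survives induction to a weakly tame group.

\begin{example}\label{ex.counter}
Let $k$ be algebraically closed of characteristic $p>0$. Let $H=\Z/p^2\Z$, and let $G\supset H$ be the symmetric group on $p^2+1$ letters. Since $p^2+1\geqslant5$, the group $G$ is weakly tame.

Choose an elliptic curve $\mc E\to B$ over a smooth connected curve, with ordinary generic fiber and a supersingular fiber $E=\mc E_{b_0}$. For example, take the universal curve over a modular curve of level prime to $p$. After replacing $B$ by a finite cover, we may assume that $\mc E$ has a section of order $p^2$. Translation by this section defines an action of $H$. It is free on all but finitely many fibers. It is trivial on $E$, because $E(k)$ has no $p$-torsion. Let $V$ be the regular representation of $H$, and set
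\[
\mc X=G\times^H(\mc E\times V)\longrightarrow B.
\]
This morphism is smooth and separated, and its geometric fibers are generically free primitive $G$-varieties. Projection to $G\times^H\mc E$ shows that $\delta(b)\leqslant1$ outside a finite set of closed points.

We claim that $\delta(b_0)\geqslant2$. Otherwise, by Lemma~\ref{lem.component}, the $H$-variety $E\times V$ has essential dimension $\leqslant1$. Restrict a morphism \eqref{e.compress} to $\{x\}\times V$, for a general $x\in E(k)$. The closure of the image is irreducible, has dimension $\leqslant1$ and carries a free $H$-action, so it is a curve. By L\"uroth's theorem it is rational. Hence $H$ embeds in $\PGL_2(k)$. But every non-trivial element of $p$-power order in $\PGL_2(k)$ is conjugate to a translation, and so has order $p$. This proves the claim.

Thus $\{\delta\leqslant1\}$ contains the generic point of $B$ but not $b_0$, so it is not a union of closed subsets. Moreover, $\delta$ takes its maximal value at only finitely many points.
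\end{example}

The example contradicts the third case of \cite[Theorem 1.2 and Proposition 3.1]{RS21}. Passing to the completed local ring of $\mc X/G$ at the generic point of the fiber over $b_0$, one sees that \cite[Theorem 1.2(iii)]{RS22} also needs an additional hypothesis, such as connectedness of the torsor.

\section{Proof of Theorem~\ref{thm.free}}

As in \cite{RS21}, we deform to one of Serre's complete intersections \cite{Ser58}. A single pencil suffices.

Let $e=\ed(X)$ and $d=\dim X-\dim G\geqslant e$. It is enough to find a $G$-torsor $Y'$ over a smooth irreducible projective variety of dimension $e$ with $\ed(Y')\geqslant e$. Indeed, $Y=Y'\times\P^{d-e}$ then has $\ed(Y)\leqslant e$ by projection, and $\ed(Y)\geqslant e$ by restricting \eqref{e.compress} to a general slice $Y'\times\{x\}$. If $e=0$, take $Y'=G$. From now on let $e\geqslant1$.

The torsor $\tau_X$ is induced from an $S$-torsor $\sigma$ over a subfield $L\subset k(X)^G$ of transcendence degree $e$, for some finite subgroup $S\subset G$. In cases (a) and (b), $S$ is the subgroup used before. In case (c), by Lemma~\ref{lem.component}, we take $S$ to be the stabilizer of a component of $X$ and $\sigma$ to be connected.

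Let $V$ be the sum of $e+1$ copies of the regular representation of $S$, and let $N=\P(V)/S$. Every eigenspace of a non-trivial element of $S$ has codimension $>e$ in $V$. So the image $N^\circ\subset N$ of the free locus is a smooth open subset whose complement has codimension $>e$. It carries an $S$-torsor, and we let $\mc P\to N^\circ$ be the induced $G$-torsor.

By Hilbert's Theorem 90, the twist of $V$ by $\sigma$ is an $L$-vector space, so its $L$-points are dense. Hence $\sigma$ is pulled back along some morphism $\Spec L\to N^\circ$. Let $Q\subset N$ be the closure of the image, with generic point $q$. Then $\dim Q\leqslant e$. The torsor $\mc P_q$ is a descent of $\tau_X$, so its essential dimension is at least $e$, and $\dim Q=e$. In case (c), the $S$-torsor over $q$ is connected, so a component of $\mc P_q$ has stabilizer $S$.

Put $c=\dim N-e$. Choose a very ample line bundle $\mc L$ on $N$ such that $\mc I_Q\otimes\mc L$ is globally generated. Since $\mc O_{N,q}$ is regular of dimension $c$, there are sections $f_1,\dots,f_c$ of $\mc I_Q\otimes\mc L$ generating its maximal ideal. By Bertini's theorem, general sections $g_1,\dots,g_c$ of $\mc L$ cut out a smooth irreducible $e$-dimensional variety contained in $N^\circ$; irreducibility uses $e\geqslant1$. Define $\mc Q\subset N\times\A^1$ by
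\[
(1-t)f_i+tg_i=0,\qquad i=1,\dots,c.
\]
By properness and the Jacobian criterion, there is an open neighborhood $B^\circ\subset\A^1\setminus\{0\}$ of $1$ over which $\mc Q$ is smooth, projective and contained in $N^\circ\times B^\circ$. Its fibers there are geometrically irreducible, since the fiber at $1$ is. The Jacobian criterion also shows that $\mc Q$ is smooth over $\A^1$ at $(q,0)$, and near this point the fiber $\mc Q_0$ coincides with $Q$.

Restrict $\mc Q$ to $B=B^\circ\cup\{0\}$, and delete from $\mc Q_0$ the complement of a sufficiently small open neighborhood of $q$. We obtain a smooth family of geometrically irreducible subvarieties of $N^\circ$. Pulling back $\mc P$ gives a smooth family of generically free primitive $G$-varieties over $B$, with $\delta(0)\geqslant e$. By Proposition~\ref{prop.special}, $\delta\geqslant e$ at the generic point of $B$. By Lemma~\ref{lem.count}(ii), $\delta(b)\geqslant e$ for some $b\in B^\circ(k)$. The fiber over $b$ is the required torsor $Y'$. \qed

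\end{document}
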